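\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\ot}{\otimes}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\operatorname{Id}}

\title{Diagonal modular invariants of twisted orbifolds\\ and of odd-dimensional modular categories}
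\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The diagonal modular invariant of a rational chiral conformal field theory is physical exactly when the duality $X\mapsto X^*$ of its modular category is induced by a braided autoequivalence. Davydov determined when this happens for the untwisted Drinfeld centre $\Z(G)$ of a finite group.

We determine it for all twisted centres $\Z(G,\alpha)$, which are the categories of arbitrary holomorphic orbifolds. The group must have an automorphism inverting the $\alpha$-regular commuting pairs up to conjugation, and $\alpha$ must vanish on an explicit subgroup of $H_3(G,\bZ)$ attached to this automorphism. This is a special case of a criterion for orbifolds of arbitrary rational theories. Examples show that a twist can change the answer in either direction.

We also settle the question for all modular categories of odd dimension: the diagonal modular invariant is physical if and only if the category is pointed. This follows from a categorical form of Burnside's theorem on fixed-point-free involutions.
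\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to decide whether the diagonal modular invariant is physical for two classes of chiral conformal field theories: all holomorphic orbifolds, and all theories whose modular category has odd dimension.

The representations of a rational chiral algebra form a modular category $\C$. A full theory having this algebra as both of its chiral halves is described by a Lagrangian algebra in $\C\boxtimes\overline\C$, and the class of this algebra is the modular invariant (see \cite{frs,da}). An invariant arising in this way is called {\em physical}. The charge conjugation invariant $\sum_X X\boxtimes X^*$ is physical for every $\C$. The diagonal invariant $\sum_X X\boxtimes X$ is physical precisely when $\C$ has a braided autoequivalence $F$ which is {\em dualising}, meaning that $F(X)\simeq X^*$ for all $X$.

Unphysical diagonal invariants were found by Sousa and Schellekens \cite{ss}. Davydov \cite{da} proved that $\Z(G)$ has a dualising braided autoequivalence if and only if $G$ has a {\em double class-inverting} automorphism, one which takes each commuting pair $(f,g)$ to a conjugate of $(f^{-1},g^{-1})$. However, the category of a holomorphic $G$-orbifold is in general a twisted centre $\Z(G,\alpha)$ with $\alpha\in Z^3(G,\bC^*)$. Even permutation orbifolds, the application made in \cite{da}, turned out to have non-trivial twists. This was observed by Johnson-Freyd and worked out by Bischoff \cite{bi} and Evans and Gannon \cite{eg}.

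We begin with a criterion for the category of an arbitrary orbifold, that is for the equivariantisation of a braided $G$-crossed category (theorem \ref{gen}). For $\Z(G,\alpha)$ we make it explicit (theorem \ref{main}). A commuting pair $(f,g)$ is {\em $\alpha$-regular} if
$$\frac{\alpha(h,f,g)\,\alpha(f,g,h)\,\alpha(g,h,f)}{\alpha(h,g,f)\,\alpha(f,h,g)\,\alpha(g,f,h)}=1\qquad\text{for all } h \text{ commuting with } f \text{ and } g .$$
We prove that $\Z(G,\alpha)$ has a dualising braided autoequivalence if and only if some automorphism $\phi$ of $G$ takes each $\alpha$-regular pair to a conjugate of its inverse and $\alpha$ vanishes on a certain subgroup
$$(1-\phi)H_3(G,\bZ)\ \subset\ N(\phi,\alpha)\ \subset\ H_3(G,\bZ).$$
The case $\alpha=1$ is Davydov's theorem. One might expect the right condition to be the existence of a double class-inverting automorphism preserving $[\alpha]$. We show that this is neither necessary nor sufficient. If $[\alpha]$ has odd order, then $N(\phi,\alpha)$ can be replaced by $(1-\phi)H_3(G,\bZ)$. We deduce that Davydov's criterion holds for holomorphic permutation orbifolds of every central charge, in spite of their twists. For non-holomorphic theories the answer is quite different. For instance, the $\bZ/3\bZ$-orbifold of three Ising models has an unphysical diagonal invariant.

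Our second main result involves no group. Kantor and Ostrik showed that a group of odd order with a class-inverting automorphism is abelian (see \cite{da}). We prove that {\em a fusion category of odd dimension with a dualising tensor autoequivalence is pointed} (corollary \ref{odd}). No braiding or solvability is assumed. More generally, a fusion category is pointed if it has a tensor autoequivalence acting on simple objects as an involution which fixes only the unit (theorem \ref{burn}). For group-graded vector spaces this is Burnside's classical theorem. Such involutions of fusion rings were studied by Schopieray \cite{sch}, who excluded a dualising tensor autoequivalence for $\Rep(C_7\rtimes C_3)$ and asked whether such an involution can differ from the duality. Our theorem shows that it cannot if it lifts to a tensor autoequivalence. The related question of real forms has recently been studied in \cite{bhp,ga}; see remark \ref{real}.

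Two things are not achieved here. We have no criterion for a modular category of even dimension without non-trivial Tannakian subcategories. For non-holomorphic permutation orbifolds we make explicit only a necessary condition.

In section \ref{equi} the ground field $k$ is algebraically closed of characteristic zero, and afterwards $k=\bC$. Our reference for fusion categories is \cite{egno}. Dimension always means Frobenius--Perron dimension. We write ${}^hg=hgh^{-1}$.

\section{Equivariantisations and their dualising braided autoequivalences}\label{equi}

\subsection{Characters of equivariant objects}

Let a finite group $G$ act on a fusion category $\B$ by tensor autoequivalences. We suppress the canonical isomorphisms $g(h(X))\simeq gh(X)$ and $g(X^*)\simeq g(X)^*$. An object of the equivariantisation $\B^G$ is an object $V\in\B$ with isomorphisms $e_g:g(V)\to V$ satisfying $e_{gh}=e_g\circ g(e_h)$. We extend to $\B^G$ the character theory of Drinfeld doubles, for which see \cite{da,wi}.

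A {\em triple} $p=(g,X,u)$ consists of $g\in G$, a simple object $X\in\B$ and an isomorphism $u:g(X)\to X$. Triples $(g,X,u)$ and $(g,X',u')$ are identified if there is an isomorphism $v:X\to X'$ with $v\circ u=u'\circ g(v)$. Let $\cP$ be the set of triples. The {\em multiples}, the {\em conjugates} and the {\em dual} of $p$ are
$$\lambda p=(g,X,\lambda u),\qquad {}^hp=({}^hg,\,h(X),\,h(u)),\qquad p^\vee=(g^{-1},\,X^*,\,g^{-1}(u^*)),$$
where $\lambda\in k^*$ and $h\in G$. We call $p$ {\em regular} if it is not conjugate to $\lambda p$ for any $\lambda\neq1$. The {\em character} of $V\in\B^G$ is the function on $\cP$ given by
$$\chi_V(p)=\Tr(T_p),\qquad T_p:\B(V,X)\to\B(V,X),\qquad T_p(m)=u\circ g(m)\circ e_g^{-1}.$$

\begin{lem}\label{char}
(1) Characters identify $K_0(\B^G)\ot_\bZ k$ with the space of functions $\chi:\cP\to k$ such that $\chi({}^hp)=\chi(p)$ and $\chi(\lambda p)=\lambda\chi(p)$.

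(2) We have $\chi_{V^*}(p^\vee)=\chi_V(p)$.

(3) A triple is regular if and only if some character is non-zero on it. Two regular triples are conjugate if and only if every character takes the same value on them.
\end{lem}
\begin{proof}
(1) The isomorphism $m\mapsto h(m)\circ e_h^{-1}$ intertwines $T_p$ with $T_{{}^hp}$, so characters have the two properties.

Fix a simple $X$. The triples with object $X$ form a group $\widetilde G_X$ under
$$(g,X,u)(h,X,v)=(gh,X,u\circ g(v)).$$
It is a central extension of the stabiliser of $X$ by $k^*$. Two of its elements are conjugate in $\widetilde G_X$ exactly when they are conjugate as triples. The operators $T_p$ form a representation of $\widetilde G_X$ in which $\lambda\in k^*$ acts as $\lambda$.

By Clifford theory (see \cite{bn}), the simple constituents in $\B$ of a simple $V\in\B^G$ form one $G$-orbit. Moreover $V\mapsto\B(V,X)$ is a bijection from the simple $V$ containing $X$ to the irreducible representations of $\widetilde G_X$ of this kind. The characters of these representations form a basis of the class functions on $\widetilde G_X$ satisfying $\chi(\lambda p)=\lambda\chi(p)$. Now let $X$ run over representatives of the $G$-orbits.

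(2) The equivariant structure of $V^*$ is $(e_g^*)^{-1}$. Identify $\B(V^*,X^*)$ with $\B(X,V)$ by duality. Then $T_{p^\vee}$ becomes
$$n\ \mapsto\ n'=e_{g^{-1}}\circ g^{-1}(n\circ u)=g^{-1}(e_g^{-1}\circ n\circ u).$$
Composition is a perfect pairing of $\B(V,X)$ with $\B(X,V)$. As scalars,
$$m\circ n'=g(m\circ n')=g(m)\circ e_g^{-1}\circ n\circ u=T_p(m)\circ n .$$
So $T_{p^\vee}$ is the transpose of $T_p$.

(3) The functions in (1) vanish on non-regular triples. For regular $p$ there is a well-defined function in (1) which equals $\lambda$ at $\lambda\,{}^hp$ and is zero elsewhere. Both assertions follow.
\end{proof}

\subsection{Dualising braided autoequivalences of equivariantisations}

Now let $\B=\bigoplus_{g\in G}\B_g$ be a braided $G$-crossed fusion category, not necessarily faithfully graded. Then $\B^G$ is braided and contains $\Rep(G)$. By \cite[Theorem 4.44]{dgno}, equivariantisation is an equivalence from the 2-category of braided $G$-crossed fusion categories to the 2-category of braided fusion categories containing $\Rep(G)$.

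A {\em symmetry} of $\B$ is an automorphism $\phi$ of $G$ together with an equivalence $\Phi$ of braided $G$-crossed categories from $\B$ to the copy of $\B$ whose grading and action are relabelled by $\phi$. In particular $\Phi(\B_g)=\B_{\phi(g)}$ and $\Phi\circ g\simeq\phi(g)\circ\Phi$. A symmetry permutes triples by $\Phi(g,X,u)=(\phi(g),\Phi(X),\Phi(u))$. It induces a braided autoequivalence $F_\Phi$ of $\B^G$, which sends $V$ to $\Phi(V)$ with the equivariant structure $e_{\phi(g)}=\Phi(e_g)$.

\begin{thm}\label{gen}
The category $\B^G$ has a dualising braided autoequivalence if and only if $\B$ has a symmetry $\Phi$ such that $\Phi(p)$ is conjugate to $p^\vee$ for every regular triple $p$. The dualising braided autoequivalences are exactly the $F_\Phi$ for such $\Phi$.
\end{thm}
\begin{proof}
A dualising braided autoequivalence $F$ preserves every fusion subcategory, in particular $\Rep(G)$. By Deligne's theorem its restriction to $\Rep(G)$ is induced by an automorphism of $G$ (see \cite[Section 6]{nr}). After relabelling the target by this automorphism, $F$ becomes an equivalence of braided categories containing $\Rep(G)$. Hence $F\simeq F_\Phi$ for a symmetry $\Phi$, by the equivalence of 2-categories above.

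For any symmetry $\Phi$, the definition of characters and lemma \ref{char}(2) give
\begin{equation}\label{two}
\chi_{F_\Phi(V)}(\Phi(p))=\chi_V(p)=\chi_{V^*}(p^\vee).
\end{equation}
Since $\Phi$ permutes $\cP$, we have $F_\Phi(V)\simeq V^*$ if and only if $\chi_{V^*}(\Phi(p))=\chi_{V^*}(p^\vee)$ for all $p$. Thus $F_\Phi$ is dualising if and only if, for each $p$, all characters agree on $\Phi(p)$ and $p^\vee$.

By \eqref{two} and lemma \ref{char}(3), the triples $p$, $\Phi(p)$ and $p^\vee$ are either all regular or all non-regular. In the second case all characters vanish on them. In the first case the characters agree on $\Phi(p)$ and $p^\vee$ exactly when these triples are conjugate.
\end{proof}

When $\B$ is the category of vector spaces, this recovers the criterion of \cite{da} for $\Rep(G)$.

\subsection{Dualising braided autoequivalences of twisted Drinfeld centres}

We use the normalised bar complex of $G$ with integer coefficients. Cochains are homomorphisms from chains to $k^*$, and $d\gamma=\gamma\circ\partial$. For $h,a,b\in G$ and commuting $f,g\in G$ put
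\begin{align*}
f\wedge g&=[f|g]-[g|f],\\
P_h[a|b]&=[h|a|b]-[{}^ha|h|b]+[{}^ha|{}^hb|h],\\
D(f,g)&=P_g[f|f^{-1}]+P_{f^{-1}}[g|g^{-1}].
\end{align*}
With $Q_h[a]=[h|a]-[{}^ha|h]$, expanding the boundaries gives $\partial P_hz=z-{}^hz-Q_h\partial z$ for every 2-chain $z$. Consequently
\begin{equation}\label{bd}
\partial P_h(f\wedge g)=f\wedge g-{}^hf\wedge{}^hg,\qquad \partial D(f,g)=f\wedge g-f^{-1}\wedge g^{-1}.
\end{equation}
If $h$ commutes with $f$ and $g$, then $P_h(f\wedge g)$ is the antisymmetrisation $h\wedge f\wedge g$ of $[h|f|g]$. So $(f,g)$ is $\alpha$-regular when $\alpha(h\wedge f\wedge g)=1$ for all such $h$.

Let $\V(G,\alpha)$ be the category with simple objects $I_g$, $g\in G$, tensor product $I_a\ot I_b=I_{ab}$ and associator $\alpha(a,b,c):(I_a\ot I_b)\ot I_c\to I_a\ot(I_b\ot I_c)$. A tensor functor $\V(G,\alpha)\to\V(H,\beta)$ is given by a homomorphism $\phi$ and a 2-cochain $\gamma(a,b):I_{\phi(a)}\ot I_{\phi(b)}\to I_{\phi(ab)}$ with $d\gamma=\alpha/\phi^*\beta$.

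The category $\V(G,\alpha)$ is braided $G$-crossed, with $g(X)=I_g\ot X\ot I_g^*$, and its equivariantisation is $\Z(G,\alpha)$. The action and the crossed braiding are determined by the tensor structure. Hence its symmetries are just its tensor autoequivalences $(\phi,\gamma)$.

A triple $(f,I_g,u)$ amounts to a commuting pair $(f,g)$ and an isomorphism $c:I_f\ot I_g\to I_g\ot I_f$, where $u$ is $c\ot I_f^*$ followed by the contraction of $I_f\ot I_f^*$. We write it as $(f,g,c)$ with $c\in k^*$.

\begin{lem}\label{form}
For $\Phi=(\phi,\gamma)$ and $h\in G$ we have
\begin{align*}
\Phi(f,g,c)&=\big(\phi(f),\,\phi(g),\,\gamma(f\wedge g)\,c\big),\\
{}^h(f,g,c)&=\big({}^hf,\,{}^hg,\,\alpha(P_h(f\wedge g))\,c\big),\\
(f,g,c)^\vee&=\big(f^{-1},\,g^{-1},\,\alpha(D(f,g))\,c\big).
\end{align*}
In particular $(f,g,c)$ is regular if and only if $(f,g)$ is $\alpha$-regular.
\end{lem}
\begin{proof}
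Any tensor functor $(\phi,\gamma)$ sends $c$ to $\gamma(g,f)^{-1}c\,\gamma(f,g)$. This is the first formula.

Conjugation of triples by $h$ is the effect of the tensor autoequivalence $I_h\ot-\ot I_h^*$. Identify $I_h\ot I_a$ with $I_{{}^ha}\ot I_h$ by the scalar $1$. Moving $I_h$ across $I_a\ot I_b$ one factor at a time produces the associators
$$\alpha(h,a,b)^{-1}\,\alpha({}^ha,h,b)\,\alpha({}^ha,{}^hb,h)^{-1},$$
and the tensor structure of the autoequivalence must cancel them. So this tensor structure is $\alpha\circ P_h$, and the second formula follows from the first.

The dual triple corresponds to the dual morphism $c^*:I_f^*\ot I_g^*\to I_g^*\ot I_f^*$. Its formation is linear in $c$ and commutes with tensor functors. Let $x,y$ be a basis of $\bZ^2$, written multiplicatively, and let $\rho:\bZ^2\to G$ send $x,y$ to $f,g$. Since $H^3(\bZ^2,k^*)=0$, there is a 2-cochain $\mu$ with $d\mu=\rho^*\alpha^{-1}$. This gives a tensor functor $(\rho,\mu):\V(\bZ^2,1)\to\V(G,\alpha)$. In $\V(\bZ^2,1)$ the dual of $(x,y,1)$ is $(x^{-1},y^{-1},1)$. So the dual of $(f,g,\mu(x\wedge y))$ is $(f^{-1},g^{-1},\mu(x^{-1}\wedge y^{-1}))$. By \eqref{bd} the ratio of the second scalar to the first is $\mu(\partial D(x,y))^{-1}=\alpha(D(f,g))$.
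\end{proof}

We call an automorphism $\phi$ of $G$ {\em $\alpha$-inverting} if for each $\alpha$-regular pair $(f,g)$ there is $h\in G$ with
$${}^h\phi(f)=f^{-1},\qquad {}^h\phi(g)=g^{-1}.$$
Choose one such $h$ for each $\alpha$-regular pair and put
$$\xi(f,g)=D(f,g)-P_h\big(\phi(f)\wedge\phi(g)\big).$$
By \eqref{bd} we have $\partial\xi(f,g)=f\wedge g-\phi(f)\wedge\phi(g)$. Suppose that $b$ is a 3-chain with $\partial b=\sum_in_i\,f_i\wedge g_i$, where $n_i\in\bZ$ and the pairs $(f_i,g_i)$ are $\alpha$-regular. Then
\begin{equation}\label{cyc}
b-\phi(b)-\sum_in_i\,\xi(f_i,g_i)
\end{equation}
is a 3-cycle. The classes of all these cycles form a subgroup $N(\phi,\alpha)\subset H_3(G,\bZ)$. It contains $(1-\phi)H_3(G,\bZ)$.

We can now state the first main theorem.

\begin{thm}\label{main}
For a finite group $G$ and $\alpha\in Z^3(G,k^*)$ the following are equivalent.
\begin{enumerate}
\item[(i)] The category $\Z(G,\alpha)$ has a dualising braided autoequivalence.
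\item[(ii)] There are an $\alpha$-inverting automorphism $\phi$ and a 2-cochain $\gamma$ with $d\gamma=\alpha/\phi^*\alpha$ such that
\begin{equation}\label{phase}
\frac{\gamma(f,g)}{\gamma(g,f)}=\alpha(\xi(f,g))\qquad\text{for all $\alpha$-regular pairs }(f,g).
\end{equation}
\item[(iii)] There is an $\alpha$-inverting automorphism $\phi$ such that $\alpha$ vanishes on $N(\phi,\alpha)$.
\end{enumerate}
The conditions do not depend on the elements $h$ chosen in the definition of $\xi$.
\end{thm}
\begin{proof}
Let $\Phi=(\phi,\gamma)$. If $\Phi(p)$ is conjugate to $p^\vee$ for all regular $p$, then $\phi$ is $\alpha$-inverting. Suppose now that $\phi$ is $\alpha$-inverting. For a regular $p=(f,g,c)$ and the chosen $h$, lemma \ref{form} gives
\begin{equation}\label{lam}
{}^h\Phi(p)=\lambda_p\,p^\vee,\qquad \lambda_p=\frac{\gamma(f\wedge g)}{\alpha(\xi(f,g))}.
\end{equation}
Since $p^\vee$ is regular, $\lambda_p$ does not depend on $h$, and $\Phi(p)$ is conjugate to $p^\vee$ if and only if $\lambda_p=1$. By theorem \ref{gen}, (i) and (ii) are equivalent.

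The two equations in (ii) together say that
$$\gamma\Big(\partial b-\sum_in_i\,f_i\wedge g_i\Big)=\alpha\Big(b-\phi(b)-\sum_in_i\,\xi(f_i,g_i)\Big)$$
for all 3-chains $b$, all integers $n_i$ and all $\alpha$-regular pairs $(f_i,g_i)$. This formula defines a homomorphism $\gamma$ on a subgroup of the 2-chains if and only if the right-hand side is $1$ whenever the argument on the left is zero. That is exactly the vanishing of $\alpha$ on the cycles \eqref{cyc}. Since $k^*$ is divisible, such a homomorphism extends to all 2-chains. So (ii) and (iii) are equivalent for each $\phi$.
\end{proof}

For $\alpha=1$ all commuting pairs are regular, and (iii) asks only for a double class-inverting automorphism. This is the main theorem of \cite{da}.

\subsection{The effect of the twist, examples}

\subsubsection{Twists of odd order}

\begin{cor}\label{oddtw}
Suppose that $[\alpha]\in H^3(G,k^*)$ has odd order. Then $\Z(G,\alpha)$ has a dualising braided autoequivalence if and only if $G$ has an $\alpha$-inverting automorphism preserving $[\alpha]$.
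\end{cor}
\begin{proof}
The condition is necessary by theorem \ref{main}. Conversely, let $\phi$ be such an automorphism. The group $U$ of roots of unity of odd order is a direct factor of $k^*$, and $k^*/U$ is uniquely divisible by every odd prime. So we may assume that $\alpha$ takes values in $U$. Projecting to $U$, we find a $U$-valued $\gamma$ with $d\gamma=\alpha/\phi^*\alpha$.

Let $F=F_\Phi$ with $\Phi=(\phi,\gamma)$. The finitely many scalars $\lambda_p$ of \eqref{lam} lie in $U$. By \eqref{two} we have $\chi_{V^*}(p^\vee)=\lambda_p\,\chi_{F(V)}(p^\vee)$ for regular $p$, and every regular triple has the form $p^\vee$. Thus the operator $[V^*]\mapsto[F(V)]$ multiplies characters by a fixed $U$-valued function, and so has odd order $r$. Since $F$ commutes with the duality, $F^r$ is dualising.
\end{proof}

\subsubsection{A twist which destroys dualising autoequivalences}

Let $G=\bF_4^3$, an elementary abelian group of order $64$. Let $\Tr:\bF_4\to\bF_2$ be the trace and let $\omega\in\bF_4\setminus\bF_2$. The trimultiplicative function
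$$\alpha(a,b,c)=(-1)^{\Tr(a_1b_2c_3)}$$
is a 3-cocycle. The identity of $G$ is double class-inverting and preserves $\alpha$.

\begin{prop}
This category $\Z(G,\alpha)$ has no dualising braided autoequivalence.
\end{prop}
\begin{proof}
We have $\alpha(h\wedge f\wedge g)=(-1)^{\Tr\det(h,f,g)}$, so the pairs $(f,0)$ and $(f,\omega f)$ are $\alpha$-regular. Suppose that $(\phi,\gamma)$ satisfies theorem \ref{main}(ii). The pairs $(f,0)$ force $\phi$ to be the identity. Hence $\gamma$ is a cocycle, and $\beta(f,g)=\gamma(f,g)/\gamma(g,f)$ is a $\pm1$-valued bicharacter.

Take $h=0$, so that $\xi(f,g)=P_g[f|f]+P_f[g|g]$. For $g=\omega f$, the three terms of $P_g[f|f]$ each contribute $(-1)^{\Tr(\omega f_1f_2f_3)}$. The three terms of $P_f[g|g]$ each contribute $(-1)^{\Tr(\omega^2 f_1f_2f_3)}$. As $\omega+\omega^2=1$, equation \eqref{phase} reads
$$\beta(f,\omega f)=(-1)^{\Tr(f_1f_2f_3)} .$$
Put $f=(\omega x,y,z)$ with $x,y,z\in\bF_2$. The exponent of $-1$ on the right is $xyz$. On the left it is a polynomial of degree at most two in $x,y,z$. This is a contradiction.
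\end{proof}

\subsubsection{A twist which creates dualising autoequivalences}

\begin{prop}
The group $G=\bZ/2\bZ\times A_4$ has no double class-inverting automorphism, but $\Z(G,\alpha)$ has a dualising braided autoequivalence for some $\alpha$.
\end{prop}
\begin{proof}
The Klein group $K=[G,G]$ is generated by two commuting involutions. So a double class-inverting automorphism acts on $K$ as some element of $G$ does. The image of $G$ in $\operatorname{Aut}(K)$ is cyclic of order $3$, so the automorphism acts trivially on $G/C_G(K)\simeq\bZ/3\bZ$. But it must invert every abelian quotient. This proves the first claim.

Let $H=SL_2(\bF_3)$. A non-central element of $H$ is conjugate in $GL_2(\bF_3)$ to a companion matrix $\left(\begin{smallmatrix}0&-1\\1&t\end{smallmatrix}\right)$. The latter is inverted by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, which has determinant $-1$. Hence conjugation by $\operatorname{diag}(1,-1)$ takes each element of $H$ to an $H$-conjugate of its inverse. All abelian subgroups of $H$ are cyclic, so this automorphism is double class-inverting. Thus $\Z(H)$ has a dualising braided autoequivalence.

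Consider the objects of $\Z(H)$ which are supported on the centre $\{\pm1\}$ and on which $-1$ acts trivially. They form a Tannakian subcategory $\Rep(\bZ/2\bZ\times H/\{\pm1\})=\Rep(G)$. Its dimension is $|H|$, so it is Lagrangian. Therefore $\Z(H)\simeq\Z(G,\alpha)$ for some $\alpha$ \cite[Section 4.4]{dgno}.
\end{proof}

\section{Odd-dimensional fusion categories and their dualising autoequivalences}\label{oddsec}

\subsection{Involutions and Frobenius--Schur indicators}

We use the following known facts. A fusion category $\E$ of integer dimension has a spherical structure in which the dimensions $d_V$ are the Frobenius--Perron dimensions \cite[Section 8]{eno}. Its centre $\M=\Z(\E)$ is then modular of dimension $(\dim\E)^2$; we denote its twists by $\theta_Z$. The second Frobenius--Schur indicator $\nu(V)$ of a simple object is $\pm1$ if $V\simeq V^*$, and is $0$ otherwise. By Ng and Schauenburg \cite[Theorems 4.1 and 7.5]{ns}, for $V\in\Irr(\E)$ and $Z\in\Irr(\M)$ we have
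\begin{align}
\nu(V)&=\frac1{\dim\E}\sum_{W\in\Irr(\M)}[W:V]\,d_W\,\theta_W^2,\label{ns1}\\
\nu(Z)&=\frac1{\dim\M}\sum_{U,W\in\Irr(\M)}N_{UW}^Z\,d_Ud_W\,\theta_U^2\,\theta_W^{-2}.\label{ns2}
\end{align}
Here $[W:V]$ is the multiplicity of $V$ in the underlying object of $W$, and \eqref{ns2} is Bantay's formula. A fusion category of odd dimension is integral \cite[Section 3.5]{egno}, and its only self-dual simple object is the unit \cite[Corollary 8.2]{ns}.

In this subsection $\A$ is a fusion category of odd dimension $n$, and $s$ is a tensor autoequivalence of $\A$ with $s^2\simeq\Id$ as tensor functors. The obstruction to extending $s$ to an action of $\bZ/2\bZ$ lies in $H^3(\bZ/2\bZ,\operatorname{Aut}_\ot(\Id_\A))$. The coefficient group is the character group of the universal grading group \cite[Section 4.14]{egno}. Its order divides $n$, so the obstruction vanishes. We can therefore form the crossed product
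$$\E=\A\rtimes\bZ/2\bZ=\E_0\oplus\E_1,\qquad \E_0=\A,\qquad \E_1=\A\ot t .$$
Here $t\ot t\simeq 1$, and conjugation by $t$ induces $s$.

The centre is graded, $\M=\M_0\oplus\M_1$, by the degree of the underlying object. Both components have dimension $2n^2$. Let $\epsilon\in\M_0$ be the unit of $\E$ with the half-braiding $(-1)^{\deg}$. Its double braiding with $Z\in\M_i$ is $(-1)^i$, and $\theta_{\epsilon Z}=(-1)^i\theta_Z$. In particular tensoring with $\epsilon$ fixes no simple object of $\M_1$. By \cite{gnn}, $\M_0$ is a $\bZ/2\bZ$-equivariantisation of $\Z(\A)$, with $\epsilon$ the sign representation. So the two-element orbits $\{Z,\epsilon Z\}$ in $\Irr(\M_0)$ correspond to the simple objects of $\Z(\A)$ fixed by the action, compatibly with duality.

\begin{lem}\label{sigma}
The component $\M_1$ has exactly two self-dual simple objects. They have the form $\sigma$ and $\epsilon\sigma$.
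\end{lem}
\begin{proof}
On $K_0(\M)\ot\bC$ consider the $S$-matrix $S$, the duality $C$, the operator $E$ of multiplication by $\epsilon$, and $\Delta=(-1)^{\deg}$. The matrix $S$ is symmetric and invertible, and it commutes with $C$. Also $S_{\epsilon U,W}=(-1)^{\deg W}S_{U,W}$. Hence $ES=S\Delta$ and $SE=\Delta S$. It follows that $S$ is a $C$-equivariant isomorphism between the joint eigenspaces
$$K'=\{E=1,\ \Delta=-1\}\qquad\text{and}\qquad K''=\{E=-1,\ \Delta=1\}.$$
So $C$ has the same trace on both.

The space $K''$ has a basis of differences $Z-\epsilon Z$, one for each two-element orbit in $\Irr(\M_0)$. An orbit contributes to the trace only if it is stable under duality. The corresponding simple object of $\Z(\A)$ is then self-dual, and so is the unit, because $\dim\Z(\A)=n^2$ is odd. Thus only $\{1,\epsilon\}$ contributes, and the trace is $1$.

The space $K'$ has the basis of sums $Z+\epsilon Z$ over the orbits in $\Irr(\M_1)$, and $C$ permutes this basis. Hence exactly one orbit $\{\sigma,\epsilon\sigma\}$ is stable under duality. Since $\theta_{\sigma^*}=\theta_\sigma=-\theta_{\epsilon\sigma}$, both of its members are self-dual.
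\end{proof}

The numbers $\nu(X\ot t)$ below are the categorical form of the twisted indicators of Kawanaka and Matsuyama \cite{km}. The computation is a graded version of the relation between the indicator sums of a category and of its centre (see \cite{sh}).

\begin{prop}\label{key}
We have
$$\sum_{X\in\Irr(\A),\ s(X)\simeq X^*}\nu(X\ot t)\,d_X\ =\ \pm\, d_\sigma .$$
\end{prop}
\begin{proof}
For $i=0,1$ put
$$m_i=\sum_{V\in\Irr(\E_i)}\nu(V)\,d_V,\qquad \tau_i=\sum_{W\in\Irr(\M_i)}d_W^2\,\theta_W^2 .$$
Then $m_0=1$. The object $X\ot t$ is self-dual exactly when $s(X)\simeq X^*$, so $m_1$ is the sum in the statement.

Multiply \eqref{ns1} by $d_V$ and sum over $\Irr(\E_i)$. This gives $\tau_i=2n\,m_i$, so $\tau_i$ is real. Multiply \eqref{ns2} by $d_Z$ and sum over $\Irr(\M_1)$. Only pairs $U,W$ of different degrees contribute, and we obtain
$$\sum_{Z\in\Irr(\M_1)}\nu(Z)\,d_Z=\frac{\tau_0\overline{\tau_1}+\tau_1\overline{\tau_0}}{4n^2}=2m_0m_1=2m_1 .$$
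Substituting $\epsilon U$ for $U$ in \eqref{ns2} shows that $\nu(\epsilon\sigma)=\nu(\sigma)$. By lemma \ref{sigma} the left-hand side is therefore $2\nu(\sigma)d_\sigma=\pm2d_\sigma$.
\end{proof}

\subsection{Soft and dualising autoequivalences}

Following \cite{da2}, a tensor autoequivalence is {\em soft} if it fixes the isomorphism class of every object. The isomorphism classes of tensor autoequivalences of a fusion category form a finite group \cite{eno}.

\begin{prop}\label{soft}
The soft tensor autoequivalences of a fusion category $\A$ of odd dimension form a group of odd order.
\end{prop}
\begin{proof}
It is enough to show that a soft $s$ with $s^2\simeq\Id$ is trivial. For such $s$ the sum in proposition \ref{key} has the single term $X=1$. Hence $d_\sigma=1$, and the underlying object of $\sigma$ is $a\ot t$ with $a\in\A$ invertible. The half-braiding of $\sigma$ is a tensor isomorphism between conjugation by $a\ot t$ and the identity. So $s$ is tensor isomorphic to conjugation by $a^*$. The order of $a$ divides $\dim\A$ \cite[Theorem 7.17.6]{egno}. Thus $s$ has odd order, and $s\simeq\Id$.
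\end{proof}

The second main theorem follows.

\begin{thm}\label{burn}
Let $\A$ be a fusion category with a tensor autoequivalence $F$ such that $F^2$ is soft and $F(X)\not\simeq X$ for every simple $X\not\simeq1$. Then $\A$ is pointed.
\end{thm}
\begin{proof}
We may assume that $\A$ is non-trivial. A fusion ring with a fixed-point-free automorphism of order two has odd integer dimension \cite[Section 2]{sch}. So $n=\dim\A$ is odd. By proposition \ref{soft}, $F^2$ has odd order $r$. Then $s=F^r$ satisfies $s^2\simeq\Id$ and acts on simple objects as $F$ does. We use the notation of the previous subsection for this $s$.

Let $I:\E\to\M$ be the adjoint of the forgetful functor. The underlying object of $I(t)$ is $\bigoplus_{V\in\Irr(\E)}V\ot t\ot V^*$ \cite[Proposition 5.4]{eno}. So $I(t)$ lies in $\M_1$ and has dimension $2n$. By adjunction,
$$\dim\operatorname{End}I(t)=\#\{V\in\Irr(\E)\ |\ V\ot t\simeq t\ot V\}=2 .$$
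Indeed, $X$ and $X\ot t$ commute with $t$ exactly when $s(X)\simeq X$, which happens only for $X=1$.

If $Z$ is a simple summand of $I(t)$, then so is $\epsilon Z\not\simeq Z$, since the two have the same underlying object. Therefore $I(t)=Z\oplus\epsilon Z$ and $d_Z=n$. As $\dim\M_1=2n^2$, these are all the simple objects of $\M_1$. In particular $d_\sigma=n$. Proposition \ref{key} now gives
$$\sum_{X\in\Irr(\A)}d_X^2\ =\ n\ =\ d_\sigma\ \leq\sum_{X\in\Irr(\A)}d_X .$$
Since $d_X\geq1$, every $d_X$ equals $1$.
\end{proof}

\begin{cor}\label{odd}
(1) If a fusion category has a dualising tensor autoequivalence, then all its fusion subcategories of odd dimension are pointed.

(2) A braided fusion category of odd dimension has a dualising braided autoequivalence if and only if it is pointed.
\end{cor}
\begin{proof}
A dualising autoequivalence restricts to every fusion subcategory. On a subcategory of odd dimension it satisfies the hypotheses of theorem \ref{burn}. This gives (1) and one direction of (2). Conversely, a pointed braided category is determined by a quadratic form $q$ on an abelian group, and isometries of $q$ lift to braided autoequivalences \cite[Section 8.4]{egno}. The map $-1$ is an isometry.
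\end{proof}

For $\Rep(G)$, part (2) is the theorem of Kantor and Ostrik.

\begin{remark}\label{real}
A unitary braided fusion category of odd dimension has real $F$-symbols in some basis only if it is pointed. Indeed, real $F$-symbols give an antilinear tensor autoequivalence fixing the simple objects. Compose it with the adjoint of morphisms, with the duality functor, and with the reversal of tensor products supplied by the braiding. The result is a linear dualising tensor autoequivalence, so corollary \ref{odd}(1) applies. The link between real $F$-symbols and charge conjugation is the subject of \cite{bhp}, and $\Rep(G)$ with $|G|$ odd is treated in \cite{ga}.
\end{remark}

\section{Applications}

\subsection{Lagrangian algebras with the diagonal invariant}

A Lagrangian algebra in $\C\boxtimes\overline\C$ with the diagonal invariant has the form $\bigoplus_XX\boxtimes F(X)^*$ for a dualising braided autoequivalence $F$, and every such $F$ gives one (see \cite[Section 3.1]{da}, based on \cite{dno}). So corollary \ref{odd} has the following consequence.

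\begin{cor}
The diagonal modular invariant of a modular category of odd dimension is physical if and only if the category is pointed. It is unphysical for every modular category containing a non-pointed fusion subcategory of odd dimension.
\end{cor}

For example, let $|G|$ be odd. Then the diagonal invariant of $\Z(G,\alpha)$ is physical if and only if $G$ is abelian and all pairs are $\alpha$-regular. Indeed, by lemma \ref{char} this is exactly when the rank of $\Z(G,\alpha)$ equals its dimension $|G|^2$.

The representation category of the $G$-orbifold of a rational chiral theory is $\B^G$, where $\B$ is the category of twisted representations. This is a theorem for completely rational conformal nets \cite{mu}. For vertex operator algebras it holds provided the orbifold is again strongly rational \cite{ki,mc}, which is known for solvable $G$ \cite{cm}. We work in either of these settings. Theorem \ref{gen} then applies to all orbifolds, and theorem \ref{main} to all holomorphic ones.

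\subsection{Holomorphic permutation orbifolds}

Let $G\subset S_n$ permute $n$ copies of a holomorphic theory. The twist of the orbifold is restricted from a class in $H^3(S_n,\bC^*)$. By \cite[Theorem 2]{eg}, stated there for conformal nets, this class is trivial on subgroups of order prime to $3$, and so has odd order. It is non-trivial for three copies of the $E_8$ theory \cite{bi}. The next statement shows that it never affects the diagonal invariant.

\begin{prop}
Let $G\subset S_n$, and let $[\alpha]$ be the restriction of a class of odd order in $H^3(S_n,\bC^*)$. The diagonal modular invariant of $\Z(G,\alpha)$ is physical if and only if $G$ has a double class-inverting automorphism.
\end{prop}
\begin{proof}
We may assume that $n\geq3$. The odd part of $H^3(S_n,\bC^*)\simeq H^4(S_n,\bZ)$ has order $3$ \cite{na}. Let $W=\bC^n$ be the permutation representation. The Chern class $c_2(W)$ restricts non-trivially to the subgroup generated by a 3-cycle. Hence $[\alpha]$ is an integer multiple of $c_2(W|_G)$.

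On an abelian subgroup $A$, the class $c_2(W)$ is a sum of products $c_1(\psi)c_1(\psi')$, where $\psi,\psi'$ are linear characters. Each product is inflated from the image of $A$ in $\bC^*\times\bC^*$, which is generated by two elements. The homology class of $h\wedge f\wedge g$ is multilinear and alternating in $h,f,g$, so it vanishes in such a group. Thus all commuting pairs are $\alpha$-regular, and $\alpha$-inverting means double class-inverting.

A double class-inverting $\phi$ fixes the character of $W|_G$, because this character is real. So $\phi$ preserves $c_2(W|_G)$ and hence $[\alpha]$. Now apply corollary \ref{oddtw}.
\end{proof}

\subsection{Non-holomorphic permutation orbifolds}

Let $\C$ be a modular category of rank $r\geq2$ and let $G\subset S_n$. Let $\B$ be a braided $G$-crossed category with $\B_e=\C^{\boxtimes n}$, on which $G$ acts by permuting the factors. We view simple objects of $\C^{\boxtimes n}$ as colourings of $n$ points with $r$ colours.

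\begin{prop}\label{col}
Suppose that $\B^G$ has a dualising braided autoequivalence. Then there is $\pi\in S_n$ which normalises $G$, takes each element of $G$ to a $G$-conjugate of its inverse, and preserves every $G$-orbit of colourings.
\end{prop}
\begin{proof}
Take a symmetry $(\phi,\Phi)$ as in theorem \ref{gen}. The triples $(g,1,\operatorname{id})$ and $(e,X,\operatorname{id})$ are regular. The former show that $\phi(g)$ is conjugate to $g^{-1}$. The latter show that the ring automorphism $\Psi(X)=\Phi(X)^*$ of $K_0(\C^{\boxtimes n})$ keeps each simple object in its $G$-orbit. Moreover $\Psi\circ g=\phi(g)\circ\Psi$.

For a simple $X\not\simeq1$ in $\C$, let $X_i$ denote $X$ placed in the $i$-th factor. Then $\Psi(X_i)=X_{\pi_X(i)}$ for a permutation $\pi_X$. Let $Y\not\simeq1$ be simple and let $i\neq j$. The object $X_i\ot Y_j$ is non-trivial in exactly two factors, and hence so is its image under $\Psi$. Thus $\pi_X(i)\neq\pi_Y(j)$ whenever $i\ne j$, which forces $\pi_X=\pi_Y$.

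So $\Psi$ is induced by a single permutation $\pi$. As $S_n$ acts faithfully on colourings, $\pi g\pi^{-1}=\phi(g)$ for all $g\in G$.
\end{proof}

\begin{cor}
Let $G$ be generated by an $n$-cycle. The diagonal modular invariant of $\B^G$ is unphysical if $r\geq3$ and $n\geq3$, and also if $r=2$ and $n\geq6$.
\end{cor}
\begin{proof}
Label the points by $\bZ/n\bZ$. A permutation $\pi$ as in proposition \ref{col} inverts the $n$-cycle, so it is a reflection $i\mapsto a-i$. It is therefore enough to find a colouring whose mirror image is not one of its rotations.

For $r\geq3$, give the points $0$ and $1$ two different colours and all other points a third colour. For $r=2$, give one colour to $\{0,1,3\}$ and the other to the rest. The successive gaps $1,2,n-3$ are distinct when $n\geq6$, and a reflection reverses their cyclic order.
\end{proof}

\begin{example}
The Ising vertex operator algebra $V$ has three irreducible modules. Hence the cyclic orbifold $(V^{\ot3})^{\bZ/3\bZ}$, of central charge $3/2$, has an unphysical diagonal modular invariant. This happens although every $V$-module is self-dual and the group is abelian.
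\end{example}

\end{document}
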